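\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\UU{\mathcal U_\tau[\theta]}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\Hdim{\dim_{\mathrm H}}

\title[Uniformly well-approximated numbers: a short proof]{A short proof of the dimension formula for Dirichlet uniformly well-approximated numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\theta$ be irrational and $\tau>0$. Kim and Liao studied the set of $y$ for which $\|n\theta-y\|<Q^{-\tau}$ has a solution $1\le n\le Q$ whenever $Q$ is large, and expressed its Hausdorff dimension through the continued fraction of $\theta$. We give a short proof of their theorem, using only two classical inequalities for convergents and the mass distribution principle. Their two formulae, for $\tau<1$ and for $\tau>1$, come from a single count of points in arithmetic progressions.
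\end{abstract}

\maketitle

\section{Introduction}

Write $\|t\|$ for the distance between a real number $t$ and $\ZZ$. By Dirichlet's theorem, the inequality $\|n\theta\|<Q^{-1}$ has a solution $1\le n\le Q$ for every real $\theta$ and every $Q\ge1$. A statement of this kind is called \emph{uniform}, since it concerns all large $Q$. An \emph{asymptotic} statement asks only for infinitely many good approximations.

Fix an irrational $\theta$, and let the orbit $(n\theta)_{n\ge1}$ approximate a point $y$ of $\mathbb T=\RR/\ZZ$. In 2003, Bugeaud \cite{Bu} and Schmeling and Troubetzkoy \cite{ST} solved the asymptotic problem: for $\tau\ge1$, the points $y$ with $\|n\theta-y\|<n^{-\tau}$ infinitely often form a set of Hausdorff dimension $1/\tau$, whatever $\theta$ is. The uniform problem concerns the set
\[
\UU:=\big\{y\in\mathbb T:\ \text{for all large $Q$, some $1\le n\le Q$ has }\|n\theta-y\|<Q^{-\tau}\big\},
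\]
where $\tau>0$. Its size depends on $\theta$, in particular on the exponent
\[
w(\theta):=\sup\{s>0:\ \|n\theta\|<n^{-s}\text{ for infinitely many }n\}\in[1,\infty].
\]
In 2015, Kim and Liao \cite[Theorem 1]{KL} obtained the following result.

\begin{theorem}[Kim--Liao]\label{main}
Suppose that $\theta$ is irrational and $w(\theta)>1$. List as $n_1<n_2<\cdots$ all the denominators $q$ of convergents of $\theta$ that satisfy
\begin{equation}\label{select}
q\|q\theta\|^\tau<1\quad\text{when }\tau<1,\qquad\qquad q^\tau\|q\theta\|<2\quad\text{when }\tau>1.
\end{equation}
\begin{enumerate}
\item[(i)] If $\tau<1/w(\theta)$, then $\UU=\mathbb T$.
\item[(ii)] If $\tau>w(\theta)$, then $\UU=\{i\theta\in\mathbb T: i\in\ZZ,\ i\ge1\}$.
\item[(iii)] If $1/w(\theta)<\tau<1$, then
\[
\Hdim\UU=\varliminf_{k\to\infty}\frac{\log\big(n_k^{1+1/\tau}\prod_{j=1}^{k-1}n_j^{1/\tau}\|n_j\theta\|\big)}{\log\big(n_k\|n_k\theta\|^{-1}\big)}.
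\]
\item[(iv)] If $1<\tau<w(\theta)$, then
\[
\Hdim\UU=\varliminf_{k\to\infty}\frac{-\log\big(\prod_{j=1}^{k-1}n_j\|n_j\theta\|^{1/\tau}\big)}{\log\big(n_k\|n_k\theta\|^{-1}\big)}.
\]
\end{enumerate}
\end{theorem}

We know of two earlier proofs. Kim and Liao describe, from inside and from outside, the points that are well approximated at all times $Q$ between two consecutive denominators. They then intersect these sets, using the three distance theorem and the Denjoy--Koksma inequality, and compute the dimension separately in (iii) and (iv). In 2026, T.~Kim and Neckrasov \cite{KN} proved a much more general theorem, for matrices and a wide class of error functions, by means of successive minima, Vitali coverings and a limit over meshes of times. They recover Theorem~\ref{main} by translating their lattice counts into continued fractions.

The proof given here needs neither a description of these intersections, nor equidistribution, nor geometry of numbers. It rests on two observations.
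\begin{itemize}
\item For $\tau<1$, we measure $y$ against the rational grids $n_k^{-1}\ZZ$ in place of the orbit. Counting then takes place in exact arithmetic progressions. One inclusion gives both the lower bound and the fact that the other denominators impose no condition.
\item For $\tau>1$, we fix $y$ and watch how its approximant changes when $Q$ increases by one. For $n_k\le Q<n_{k+1}$, it can change only by a multiple of $\|n_k\theta\|$. So we again count in arithmetic progressions.
\end{itemize}
One lemma then gives the dimension in both cases.

Several ingredients come from earlier work. The lengths $r_k$ below are those of \cite{KL}, and the Cantor subsets used for the lower bounds are variants of theirs. The times $T_k$ also appear in \cite[Section 2.1]{KN}. Lemma~\ref{slow}\,(ii) is the easy half of the classical transference principle (see \cite[Chapter V]{Ca}). Lemma~\ref{fast} combines Legendre's criterion with the comparison of successive approximations that is familiar from Khintchine's theorem \cite{Kh26} on the homogeneous uniform problem. Lemma~\ref{dim} is a standard estimate going back to Eggleston \cite{Eg} (see \cite[Examples 4.6 and 4.7]{Fa}), which we prove in the form we need.

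Section~\ref{sec:cantor} introduces the scales and proves the two observations. Section~\ref{sec:proof} contains the dimension lemma and the proof of Theorem~\ref{main}.

\section{Cantor structures}\label{sec:cantor}

We regard $\UU$ as a $1$-periodic subset of $\RR$ and assume $\tau\ne1$. For real $Q\ge1$, put
\[
G_Q:=\{y\in\RR:\ \|m\theta-y\|<Q^{-\tau}\text{ for some integer }1\le m\le Q\}.
\]
Thus $y\in\UU$ means that $y\in G_Q$ for all large $Q$. It does not matter whether $Q$ is taken real or integral here: we verify this condition for real $Q$, and we use it only for integers $Q$.

Throughout, $p/q$ is a convergent of $\theta$ in lowest terms and $q'$ is the next denominator. We assume $q\ge2$, as discarding finitely many $n_k$ does not affect Theorem~\ref{main}. Write $q\theta-p=\sigma\delta$ with $\sigma=\pm1$ and $\delta=\|q\theta\|$. All we need from the theory of continued fractions (see \cite{Kh,RS}) is
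\begin{gather}
\frac1{2q'}<\delta<\frac1{q'},\label{size}\\
|d\theta-e|\ge\delta\quad\text{for all }d,e\in\ZZ\text{ with }0<|d|<q'.\label{best}
\end{gather}

The orbit drifts away from the grid $q^{-1}\ZZ$ at constant speed:
\begin{equation}\label{drift}
m\theta=\frac{mp}q+\sigma\,\frac{m\delta}q.
\end{equation}
Let $T$ be the time $Q$ at which the drift $Q\delta/q$ equals the allowed error $Q^{-\tau}$, and let $r$ be their common value:
\[
T:=(q/\delta)^{1/(1+\tau)}>1,\qquad r:=T^{-\tau}=T\delta/q.
\]
Since $r^{1+\tau}=(\delta/q)^\tau$, the two quantities in \eqref{select} are
\begin{equation}\label{powers}
q\delta^\tau=(qr)^{1+\tau},\qquad q^\tau\delta=(\delta/r)^{1+\tau}.
\end{equation}

Call $q$ \emph{selected} if it satisfies \eqref{select}. In cases (i) and (ii) of Theorem~\ref{main}, only finitely many $q$ are selected, by the definition of $w(\theta)$. In cases (iii) and (iv), infinitely many are. Indeed, for $s=\max(\tau,1/\tau)<w(\theta)$ there are arbitrarily large $n$ with $\|n\theta\|<n^{-s}$, and if $q\le n<q'$, then \eqref{best} gives $\delta<q^{-s}$.

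When the sequence $(n_k)$ is infinite, we write $\sigma_k,\delta_k,T_k,r_k$ for the values attached to $q=n_k$, and set
\begin{equation}\label{defD}
\eta_k:=\begin{cases}1/n_{k+1},&\tau<1,\\ \delta_k,&\tau>1,\end{cases}
\qquad\qquad
D:=\varliminf_{k\to\infty}\frac{\log\prod_{j<k}(r_j/\eta_j)}{\log(1/r_k)}.
\end{equation}
In both cases, $\UU$ will be compared with Cantor sets in which an interval of length about $r_k$ is replaced by intervals spaced $\eta_k$ apart.

\begin{lemma}\label{scales}
Suppose that $(n_k)$ is infinite. Then $D$ is the lower limit in Theorem~\ref{main}\,(iii) if $\tau<1$, and the one in (iv) if $\tau>1$. Moreover,
\begin{equation}\label{order}
r_{k+1}<\eta_k<2r_k\ \text{ for large }k,\qquad r_{k+1}/r_k\to0,
\end{equation}
and $\eta_k/r_k\to0$ if $\tau<1$.
\end{lemma}

\begin{proof}
Multiply the numerator and the denominator in \eqref{defD} by $1+1/\tau$. The denominator becomes $\log(n_k/\delta_k)$. If $\tau>1$, the numerator becomes that of (iv), by \eqref{powers}. If $\tau<1$, then $\prod_{j<k}(r_j/\eta_j)=(n_k/n_1)\prod_{j<k}n_jr_j$, so by \eqref{powers} it becomes that of (iii), up to an additive constant.

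By \eqref{size}, we have $\delta_k<1/n_k$ and $1/n_{k+1}<2\delta_k$. We combine these with \eqref{powers}. If $\tau<1$, selection gives $r_{k+1}<\eta_k$, while
\[
\eta_k/r_k<2\delta_k/r_k<2n_k^{(\tau-1)/(1+\tau)}\to0.
\]
If $\tau>1$, selection gives $\eta_k<2r_k$, while
\[
r_{k+1}/\eta_k<2n_{k+1}r_{k+1}<2n_{k+1}^{(1-\tau)/(1+\tau)}\to0.
\]
In both cases \eqref{order} follows.
\end{proof}

The next two lemmas are the two observations of the introduction.

\begin{lemma}\label{slow}
Let $\tau<1$.
\begin{enumerate}
\item[(i)] For $q\le Q\le q'$ we have $q^{-1}\ZZ+\sigma[0,r]\subset G_Q$. In particular, $G_Q=\RR$ for these $Q$ if $q$ is not selected.
\item[(ii)] We have $G_{\lceil T\rceil}\subset q^{-1}\ZZ+[-3r,3r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write a point of the left-hand side as $y=a/q+\sigma u\delta/q$, with $a\in\ZZ$ and $0\le u\le T$. The integers $m$ with $mp\equiv a\pmod q$ form a residue class modulo $q$, and by \eqref{drift} they satisfy
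\[
\|m\theta-y\|\le|m-u|\,\delta/q.
\]
If $u\le Q$, then, as $Q\ge q$, this class contains some $m\in[1,Q]$ with $|m-u|\le q$. The error is then at most $\delta<1/q'\le Q^{-\tau}$. If $u>Q$, take $m\in[1,q]$ in the class. Then $|m-u|<T$ and $Q<T$, so the error is less than $r=T^{-\tau}<Q^{-\tau}$.

If $q$ is not selected, then $r\ge1/q$ by \eqref{powers}, so $q^{-1}\ZZ+\sigma[0,r]=\RR$.

(ii) For $1\le m\le\lceil T\rceil\le2T$, the point $m\theta$ is within $2r$ of $q^{-1}\ZZ$ by \eqref{drift}. It remains to note that $\lceil T\rceil^{-\tau}\le r$.
\end{proof}

\begin{lemma}\label{fast}
Let $\tau>1$ and $y\in\UU$. For each large integer $Q$, choose $m_Q,e_Q\in\ZZ$ with $1\le m_Q\le Q$ such that $z_Q:=m_Q\theta-e_Q$ satisfies $|z_Q-y|<Q^{-\tau}$. If $Q$ is large, $q\le Q<q'$ and $z_{Q+1}\ne z_Q$, then $q$ is selected and
\[
(m_{Q+1}-m_Q,\ e_{Q+1}-e_Q)\in\ZZ\cdot(q,p).
\]
\end{lemma}

\begin{proof}
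Call this difference $(d,e)$. Then $|d|\le Q$ and $0<|d\theta-e|<2Q^{-\tau}<1$, so $d\ne0$. By \eqref{best}, $\delta<2Q^{-\tau}\le2q^{-\tau}$, which says that $q$ is selected. Furthermore,
\[
|dp-eq|=|q(d\theta-e)-d(q\theta-p)|<4Q^{1-\tau}<1.
\]
Hence $dp=eq$, and the claim follows because $p$ and $q$ are coprime.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We recall the mass distribution principle.

\begin{fact}[{\cite[Section 4.1]{Fa}}]\label{mdp}
Let $\mu$ be a probability measure on a compact set $K\subset\RR$. If there is a constant $C$ such that $\mu(J)\le C|J|^s$ for all sufficiently short intervals $J$, then $\Hdim K\ge s$.
\end{fact}

\begin{lemma}\label{dim}
Let $(r_k)$ and $(\eta_k)$ be positive sequences satisfying \eqref{order}, and let $D$ be the lower limit in \eqref{defD}.
\begin{enumerate}
\item[(a)] Fix $\kappa\in\{0,1\}$ and $E\subset\RR$. Suppose that for each $y\in E$ there are $x_k\in\mathbb Q+\ZZ\theta$ such that, for all large $k$,
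\[
|x_k-y|\le3r_k,\qquad x_{k+1}\in\kappa x_k+\eta_k\ZZ.
\]
Then $\Hdim E\le D$.
\item[(b)] Let $\ell$ be large, and start from one closed interval of length $r_\ell/2$, said to be of level $\ell$. Inside each interval of level $k\ge\ell$, choose at least $r_k/(8\eta_k)$ closed intervals of level $k+1$, of length $r_{k+1}/2$, with centres at least $\eta_k$ apart. Let $K$ be the set of points that lie in an interval of every level. Then $\Hdim K\ge D$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $r_{k+1}/r_k\to0$, we have $k=o(\log(1/r_k))$. So $D$ does not change if we drop finitely many factors $r_j/\eta_j$, or multiply all of them by a positive constant. Also $0\le D\le1$, since $1/2<r_j/\eta_j<r_j/r_{j+1}$ for large $j$.

(a) By countable stability of the dimension, we may assume that the conditions hold for all $k\ge\ell$, with the same large $\ell$ and the same $x_\ell$ for all $y\in E$. Once $x_k$ is known, $x_{k+1}$ lies in a given progression of step $\eta_k$ and within $6r_k$ of $x_k$. This leaves at most $12r_k/\eta_k+1\le14r_k/\eta_k$ possibilities. Hence, for each $k>\ell$, the set $E$ is covered by at most $\prod_{j=\ell}^{k-1}(14r_j/\eta_j)$ intervals of length $6r_k$. Therefore $\Hdim E\le D$.

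(b) The intervals of each level are disjoint, because $r_{k+1}<\eta_k$. Define a probability measure $\mu$ on $K$ by sharing the mass of each interval equally among those chosen inside it. An interval of level $k$ has mass at most $1/N_k$, where $N_k:=\prod_{j=\ell}^{k-1}r_j/(8\eta_j)$. We may assume $D>0$. Fix $0<s<D$, so that $N_k\ge r_k^{-s}$ for large $k$.

Let $J$ be a short interval, and take $k$ with $r_{k+1}\le|J|<r_k$. Then $J$ meets at most three intervals of level $k$, and inside each of them at most $|J|/\eta_k+2$ intervals of level $k+1$. As $s<1$, we get
\[
\mu(J)\le\frac{3(|J|/\eta_k+2)}{N_{k+1}}=\frac{24|J|}{r_kN_k}+\frac6{N_{k+1}}\le24|J|r_k^{s-1}+6r_{k+1}^s\le30|J|^s.
\]
Fact~\ref{mdp} gives $\Hdim K\ge s$, and we let $s$ tend to $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Here $\tau<1$ and no large $q$ is selected. By Lemma~\ref{slow}\,(i), $G_Q=\RR$ for all large $Q$.

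\smallskip
(ii) Here $\tau>1$ and no large $q$ is selected. If $y\in\UU$, the sequence $(z_Q)$ of Lemma~\ref{fast} is eventually constant and tends to $y$. So $y\equiv m\theta\pmod1$ for some $m\ge1$. Conversely, such a point lies in $G_Q$ for all $Q\ge m$.

\smallskip
In the remaining two cases, by Lemma~\ref{scales}, we have to show that $\Hdim\UU=D$.

\smallskip
(iii) If $y\in\UU$, then for large $k$ Lemma~\ref{slow}\,(ii) provides $x_k\in n_k^{-1}\ZZ$ with $|x_k-y|\le3r_k$. Lemma~\ref{dim}\,(a) with $\kappa=0$ gives $\Hdim\UU\le D$.

For the lower bound, take the intervals of level $k$ among the intervals
\[
a/n_k+\sigma_k[0,r_k/2],\qquad a\in\ZZ.
\]
Those available at level $k+1$ are spaced $\eta_k$ apart and are shorter than $\eta_k$. So an interval of length $r_k/2$ contains at least $r_k/(2\eta_k)-2$ of them. This exceeds $r_k/(8\eta_k)$ for large $k$, since $\eta_k/r_k\to0$. Lemma~\ref{dim}\,(b) thus yields a set $K$ with $\Hdim K\ge D$. By Lemma~\ref{slow}\,(i), $K\subset G_Q$ whenever $n_\ell\le q\le Q\le q'$, whether or not $q$ is selected. Hence $K\subset\UU$.

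\smallskip
(iv) Let $y\in\UU$, take $(z_Q)$ as in Lemma~\ref{fast}, and put $x_k:=z_{n_k}$. Let $k$ be large. The only selected denominator in $[n_k,n_{k+1})$ is $n_k$. Adding up the differences in Lemma~\ref{fast}, we find for each integer $Q\in[n_k,n_{k+1}]$ an integer $c$ such that $m_Q-m_{n_k}=cn_k$ and
\begin{equation}\label{jump}
z_Q-x_k=c\,\sigma_k\delta_k,\qquad |c|\le(Q-1)/n_k.
\end{equation}
The choice $Q=n_{k+1}$ gives $x_{k+1}\in x_k+\eta_k\ZZ$. We may also choose $Q=\lceil2T_k\rceil$. Indeed, $n_k/T_k=\delta_k/r_k<2$ by \eqref{order}, and $T_k=o(n_{k+1})$ because $T_k^{1+\tau}=n_k/\delta_k<2n_{k+1}^2$ and $\tau>1$. For this $Q$, \eqref{jump} gives
\[
|x_k-y|\le|x_k-z_Q|+|z_Q-y|\le2T_k\delta_k/n_k+T_k^{-\tau}=3r_k.
\]
Lemma~\ref{dim}\,(a) with $\kappa=1$ gives $\Hdim\UU\le D$.

For the lower bound, use \eqref{order} to fix a large $\ell$ with $T_\ell\ge2$ and $T_{k+1}\ge2T_k$ for all $k\ge\ell$. Then also $r_{k+1}\le r_k/2$. As intervals of level $k$, take the closed intervals of radius $r_k/4$ centred at the points
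\[
\theta+\sum_{j=\ell}^{k-1}c_j\sigma_j\delta_j,\qquad c_j\in\ZZ,\quad 0\le c_j\le\frac{r_j}{8\delta_j}=\frac{T_j}{8n_j}.
\]
They are nested, since $c_k\delta_k+r_{k+1}/4\le r_k/4$. The digit $c_k$ takes more than $r_k/(8\eta_k)$ values, and these give centres $\eta_k$ apart. Lemma~\ref{dim}\,(b) yields a set $K$ with $\Hdim K\ge D$.

Finally, let $y\in K$ and $k\ge\ell$. Then $y$ is at distance less than $r_{k+1}=T_{k+1}^{-\tau}$ from a centre of level $k+1$. Modulo $1$, this centre is $m\theta$, where
\[
1\le m=1+\sum_{j=\ell}^kc_jn_j\le1+\frac18\sum_{j=\ell}^kT_j\le1+\frac{T_k}4\le T_k.
\]
Therefore $y\in G_Q$ for $T_k\le Q\le T_{k+1}$. As this holds for every $k\ge\ell$, we have $K\subset\UU$.
\end{proof}

\begin{remark}
The exponent $w(\theta)$ served only to decide whether infinitely many denominators are selected. The proof therefore covers every irrational $\theta$ and every $\tau\ne1$, including $\tau=1/w(\theta)$ and $\tau=w(\theta)$. If the sequence $(n_k)$ is finite, then $\UU$ is the circle for $\tau<1$ and the positive orbit of $\theta$ for $\tau>1$. Otherwise $\Hdim\UU=D$. The value $\tau=1$, which is not part of Theorem~\ref{main}, is studied by other arguments in \cite{KL}.
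\end{remark}

\end{document}
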